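\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bx}{{\bf x}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\fm}{\mathfrak m}
\begin{document}

\begin{center}
{\LARGE\bf On the simplest form of flat connections\\[2mm]
with non-diagonalizable holonomies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Higher orthogonal and exceptional gauge groups admit flat connections on $T^3$ whose holonomies commute but lie in no maximal torus. The known explicit potentials are either piecewise smooth or built from theta functions and square roots. We give formulas for every commuting triple, in every compact simple simply connected group, in which the potential is a quotient of trigonometric polynomials. We then prove that the denominator cannot be removed. A flat connection whose Fourier coefficients decay like $\exp(-c|k|^p)$ with $p>2$ has zero Chern--Simons number, and hence diagonalizable holonomies. The exponent $p=2$ is attained by complex connections.
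\end{abstract}

The Witten index of $N=1$ supersymmetric Yang--Mills theory can be found by quantizing the classical vacua in a periodic box \cite{W82}. Constant abelian potentials alone give too few states for $Spin(N)$, $N\geq7$, and for the exceptional groups. The missing states come from flat connections on $T^3$ whose three holonomies cannot be conjugated into one maximal torus \cite{W97}. Such triples were constructed and classified in \cite{Keu,KS,BFM}.

The potentials themselves are harder to write down. Selivanov \cite{Sel} found one for $Spin(7)$, using a product of eleven one-parameter subgroups matched on the faces of a cube. Selivanov and Smilga \cite{SS} then treated all groups by embedding twisted $SU(m)$ connections. Their potentials are real-analytic. They contain a square root for $m=2$ and theta functions for larger $m$.

In this letter we determine how simple such a potential can be. Let $G$ be compact, simple and simply connected, with Lie algebra $\mathfrak g$. Let $\bx=(x_1,x_2,x_3)=(x,y,z)$ be coordinates on $T^3=\R^3/\Z^3$. A periodic flat connection with holonomies $\Omega_j$ has the form
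\begin{equation}\label{flat}
A=g^{-1}dg,\qquad g(0)=1,\qquad g(\bx+{\bf e}_j)=\Omega_j\,g(\bx)\quad\hbox{for all }\bx\in\R^3 .
\end{equation}
We call a function {\it rational} if it is a quotient of two trigonometric polynomials and the denominator has no real zeros. Any integer periods are allowed. If the quotient has unit periods, multiplying numerator and denominator by translates of the denominator gives both of them unit periods. The results are as follows.

\medskip\noindent
{\bf (I)} {\it Every commuting triple in $G$ is the holonomy of a periodic flat $\mathfrak g$-valued connection with rational components, given explicitly below.}

\medskip\noindent
{\bf (II)} {\it Let $A$ be a flat connection on $T^3$ with values in complex $N\times N$ matrices. Suppose that its Fourier coefficients obey
\begin{equation}\label{decay}
\|\hat A(k)\|\leq C\,e^{-c|k|^p},\qquad k\in\Z^3,
\end{equation}
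for some $c>0$ and $p>2$. Then $\int_{T^3}\tr A^3=0$. In particular, no flat $\mathfrak g_\C$-valued connection obeying Eq.(\ref{decay}) with $p>2$ has a non-diagonalizable triple in $G$ as its holonomy.}

\medskip\noindent
{\bf (III)} {\it Every commuting triple in $G$ is the holonomy of a periodic flat $\mathfrak g_\C$-valued connection obeying Eq.(\ref{decay}) with $p=2$.}

\medskip
Thus a quotient of two finite Fourier series always suffices, while a single finite series never does for a non-diagonalizable triple. One consequence is that the potential of \cite{Sel}, a finite sum of exponentials on the cube, cannot be smooth across the faces. If it were, analyticity would make it a trigonometric polynomial on $T^3$.

There are earlier no-go theorems for polynomial maps from tori to spheres \cite{Lod} and for polynomially generated bundles \cite{Read}. They do not give (II), which restricts $A$ and not $g$. Even a polynomial $A$ generally has irregular singularities at complex infinity, where $g$ grows doubly exponentially. Bloch and Esnault \cite{BE} proved that residues of Chern--Simons classes vanish for flat connections with logarithmic poles. Statement (II) allows irregular poles and also essential singularities.

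\bigskip
We begin with $Spin(7)$. Take $\gamma_i^2=1$, write $\gamma_{ij\ldots}=\gamma_i\gamma_j\cdots$, and consider the triple of \cite{Sel},
\[
\Omega_1=\gamma_{1234},\qquad\Omega_2=\gamma_{1256},\qquad\Omega_3=\gamma_{1357}.
\]
Introduce
\begin{gather*}
\varpi=\tfrac12(1-\Omega_3),\qquad I=\tfrac12(\gamma_{13}+\gamma_{57}),\qquad J=\tfrac12(\gamma_{15}-\gamma_{37}),\\
a=\tfrac\pi2(\gamma_{12}+\gamma_{34}),\qquad b=\tfrac\pi2(\gamma_{12}+\gamma_{56}).
\end{gather*}
Then $I^2=J^2=-\varpi$ and $IJ=-JI$, so $I,J,IJ$ span an $su(2)$. Conjugation by $\Omega_1$ fixes $I$ and reverses $J$, and conjugation by $\Omega_2$ does the opposite. Also $e^a=\Omega_1$, $e^b=\Omega_2$ and $[a,b]=0$. Put
\begin{equation}\label{B}
\begin{split}
B&=I\cos\pi y+J\cos\pi x+IJ\sin\pi x\sin\pi y,\\
\Delta&=1+\cos^2\pi x\,\cos^2\pi y\,\sin^2\pi z .
\end{split}
\end{equation}
A unit shift of $x$ or $y$ conjugates $B$ by $\Omega_1$ or $\Omega_2$, and $B^2=-(1+\cos^2\pi x\cos^2\pi y)\varpi$. Hence
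\[
g=\Big(1-\varpi+\frac{\varpi\cos\pi z+B\sin\pi z}{\sqrt\Delta}\Big)e^{xa+yb}
\]
lies in $Spin(7)$ and obeys Eq.(\ref{flat}). The square root drops out of the potential:
\begin{equation}\label{spin7}
A=a\,dx+b\,dy+e^{-xa-yb}\,
\frac{\pi B\,dz+\sin\pi z\cos\pi z\,dB-\frac12\sin^2\pi z\,[B,dB]}{\Delta}\,e^{xa+yb}.
\end{equation}

For a general triple we first remove the moduli. Let $S$ be a maximal torus of the centralizer of the triple. The centralizer of $S$ is connected and equals $S\cdot G'$, where $G'$ is semisimple and simply connected. Write $\Omega_j=e^{s_j}\Omega_j'$ with $s_j\in{\rm Lie}\,S$ and $\Omega'_j\in G'$. By maximality of $S$, the commuting triple $\Omega_j'$ has finite centralizer in $G'$. Adding $\sum s_jdx_j$ to a connection for $\Omega'_j$ gives a connection for $\Omega_j$. Treating the simple factors of $G'$ separately, we may assume that the triple has finite centralizer in $G$.

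We now use the classification \cite{KS,BFM}, in the form given in Sect.~3 of \cite{SS}. For such a triple the centralizer of $\Omega_3$ is connected. It has a simple factor $\iota(SU(m))$, with $2\leq m\leq6$, such that $\Omega_3=\iota(\zeta\cdot1)$ for an $m$-th root of unity $\zeta$. This is the factor containing the lowest root. One has $m=2$ for $G_2$, $Spin(7)$ and $Spin(8)$, $m=3$ for $F_4$ and $E_6$, $m=4$ for $E_7$, and $m=5,6$ for $E_8$.

The elements $\Omega_1,\Omega_2$ act on this factor as conjugations by unitary matrices $P,Q$, which commute up to a scalar. They fix no nonzero element of $su(m)$, so they form an irreducible pair:
\[
QP=\omega PQ,\qquad\omega=e^{2\pi i\kappa/m},\qquad\gcd(\kappa,m)=1 .
\]
Their phases are irrelevant, and we take $P^m=Q^m=1$. Suppose that $U:\R^3\to SU(m)$ satisfies
\begin{equation}\label{twist}
\begin{gathered}
U(x+1,y,z)=PUP^{-1},\qquad U(x,y+1,z)=QUQ^{-1},\\
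U(x,y,z+1)=\zeta U,\qquad U(x,y,0)=1 .
\end{gathered}
\end{equation}
A commuting pair in $G$ lies in a torus, so $\Omega_1=e^a$ and $\Omega_2=e^b$ with $[a,b]=0$. As in \cite{SS}, $g=\iota(U)e^{xa+yb}$ obeys Eq.(\ref{flat}), and
\begin{equation}\label{general}
A=a\,dx+b\,dy+e^{-xa-yb}\,\iota(U^{-1}dU)\,e^{xa+yb}.
\end{equation}
The $\Omega_j$ belong to their own finite centralizer and so have finite order. Thus the entries of $e^{xa+yb}$ are trigonometric polynomials. To prove (I) it remains to solve Eq.(\ref{twist}) with rational $U^{-1}dU$. One primitive $\zeta$ is enough, because the substitution $z\to nz$ replaces $\zeta$ by $\zeta^n$.

For $m=2$ take $I=iP$ and $J=iQ$ in Eq.(\ref{B}), and $U=(\cos\pi z+B\sin\pi z)/\sqrt\Delta$. Then $U^{-1}dU$ is the fraction in Eq.(\ref{spin7}). This modifies Eqs.(5), (8) of \cite{SS} by normalizing the whole quaternion instead of $B$.

For the other values of $m$ introduce
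\[
u=e^{-2\pi i\kappa x/m}Q,\qquad v=e^{2\pi i\kappa y/m}P .
\]
Unit shifts of $x$ and $y$ conjugate both matrices by $P$ and $Q$ respectively. Moreover $uv=\omega vu$, and $\tr u^rv^s=0$ unless $m$ divides both $r$ and $s$. Traces of polynomials in $u,v$ are therefore sums over lattice walks that close modulo $m$.

For $m=3,5$ take the Harper matrix $H=u+u^{-1}+v+v^{-1}$. The scalar $\sigma=u^m+u^{-m}+v^m+v^{-m}$ lies in $[-4,4]$. Counting walks gives $\tr H=0$, $\tr H^2=4m$ and $\tr H^m=m\sigma$. For $m=5$ it also gives $\tr H^3=0$ and $\tr H^4=5(28+8\re\omega)$. Newton's identities yield the following cases of Chambers' formula \cite{Ch}:
\[
\det(E-H)=\begin{cases}E^3-6E-\sigma,&m=3,\\ E^5-10E^3+(15-10\re\omega)E-\sigma,&m=5.\end{cases}
\]
Choose $E=1$ for $m=3$ and $E=2/3$ for $m=5$. The determinant is at most $-1$ in the first case. It exceeds $1$ in the second, since $\re\omega<0.31$. So $H-E$ is everywhere invertible, and the number $n_+$ of its positive eigenvalues is constant. Where $\sigma=0$ the spectrum of $H$ is symmetric, and $\tr H^2=4m$ forces eigenvalues $\geq2$ and $\leq-2$. Hence $0<n_+<m$. Put
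\begin{equation}\label{odd}
q=\cos\pi z+i(H-E)\sin\pi z,\qquad V=q\,(q^\dagger)^{-1},\qquad U=V(\det V)^{-1/m},
\end{equation}
with the continuous root that equals $1$ at $z=0$. The matrix $q$ is normal and invertible, so $V$ is unitary. It is periodic in $z$. Over one period each eigenvalue of $V$ winds once, in the direction given by the sign of the corresponding eigenvalue of $H-E$. Thus $\det V$ winds $2n_+-m$ times, and Eq.(\ref{twist}) holds with $\zeta=e^{-4\pi in_+/m}$. This root is primitive because $m$ is an odd prime. Finally, $U^{-1}dU$ is the traceless part of $V^{-1}dV$, which is rational.

For $m=6$ an irreducible pair is, up to phases, the tensor product of irreducible pairs of sizes $2$ and $3$. The tensor product of the two solutions just found solves Eq.(\ref{twist}) with a primitive sixth root.

For $m=4$, Eq.(\ref{odd}) cannot give a primitive root. We use instead the isomorphism $SU(4)/\{\pm1\}=SO(6)$ given by the action on $\Lambda^2\C^4$. Let $w=(uv)^{-1}$ and
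\[
H=u+u^{-1}+v+v^{-1}+w+w^{-1}.
\]
Then $\tr H=0$. The only closed walks of length three are triangles, so $\tr H^3=24(1+\re\omega)=24$. The eigenvalues $\lambda_i$ of $H$ therefore obey
\[
(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_1+\lambda_4)=\tfrac13\tr H^3=8 .
\]
The image $B\in so(6)$ of $iH$ has eigenvalues $i(\lambda_i+\lambda_j)$, $i<j$, and is invertible. Hence so is the real matrix $q=\cos\pi z+B\sin\pi z$. We shall orthonormalize $q$ in a way that respects the twist.

Rescale $P,Q$ to determinant one, and let $\hat P,\hat Q\in SO(6)$ be their images. These anticommute. Each of $P,Q,PQ$ has eigenvalues $\lambda,i\lambda,-\lambda,-i\lambda$ with $\lambda^4=-1$. So $\hat P^2$, $\hat Q^2$ and $(\hat P\hat Q)^2$ are involutions with two-dimensional $(-1)$-eigenspaces. They commute with $\hat P,\hat Q$, and their product is $-1$. Counting dimensions, these eigenspaces are three mutually orthogonal invariant planes $E_1,E_2,E_3$. On each plane two of $\hat P,\hat Q,\hat P\hat Q$ are anticommuting reflections. Thus $E_j$ has an orthonormal basis $e_j,e_j'$ on which $\hat P,\hat Q$ act by signed permutations.

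Let $\Pi_j$ be the orthogonal projector onto the complement of $q(E_1+\cdots+E_{j-1})$ in $q(E_1+\cdots+E_j)$. Put $f_j=\Pi_jqe_j$ and $f_j'=\Pi_jqe'_j$, and let $n_j,n_j'$ be the corresponding unit vectors. Define an orthogonal matrix $O(q)$ by
\begin{equation}\label{four}
O(q)\,\frac{e_j\pm e_j'}{\sqrt2}=\frac{n_j\pm n_j'}{|n_j\pm n_j'|}.
\end{equation}
This construction gives $O(1)=1$ and $O(-q)=-O(q)$, and it commutes with conjugation by $\hat P$ and $\hat Q$. Let $U$ be the continuous lift of $O(q)^{-1}$ to $SU(4)$ that equals $1$ at $z=0$. The preimages of $-1\in SO(6)$ are $\pm i$, so $U$ obeys Eq.(\ref{twist}) with $\zeta=\pm i$.

The image of $U^{-1}dU$ in $so(6)$ is $-X$, where $X=dO\,O^{-1}$. Since $d\Pi_j=[X,\Pi_j]$, we have $X=\sum_j(d\Pi_j\,\Pi_j+\Pi_jX\Pi_j)$. The last term is the angular velocity, within their plane, of the bisectors in Eq.(\ref{four}). It is the mean of the angular velocities of $f_j$ and $f_j'$. Therefore
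\[
X=\sum_{j=1}^3\Big(d\Pi_j\,\Pi_j+\frac12\sum_{f=f_j,f_j'}\frac{\Pi_j\,(df\,f^T-f\,df^T)\,\Pi_j}{f^Tf}\Big).
\]
The $\Pi_j$ are rational, with Gram determinants as denominators, and so is $X$. This completes the proof of (I).

\bigskip
We turn to (II). Write $\cs(A)=\tr A_1[A_2,A_3]$, so that $\tr A^3=3\cs(A)\,dx\,dy\,dz$. The integral of $\cs(A)$ does not change when the torus is shifted in an imaginary direction. We shall show that on a distant generic torus $\cs(A)$ is a divergence plus a small remainder. The algebraic part of the argument comes first. It adapts the lattice and splitting methods of the Levelt--Turrittin theory \cite{GL,Lev} to valuations of arbitrary rank.

Let $\K$ be an algebraically closed field with a valuation ring $\cO\supset\mathbb Q$. Denote the maximal ideal by $\fm$, and write the valuation multiplicatively as $|\cdot|$. Call $\K$ {\it admissible} if it has three commuting derivations such that
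\begin{equation}\label{adm}
\partial_jf\in f\cO\quad\hbox{for all }f\in\K,\qquad\partial_j\cO\subset\fm .
\end{equation}
Call an element {\it negligible} if it equals $\sum_j\partial_j\phi_j+r$ with $\phi_j\in\K$ and $r\in\fm$. We claim:

\medskip\noindent
{\bf (A)} {\it If $A_1,A_2,A_3$ are $N\times N$ matrices over an admissible field and $\partial_iA_j-\partial_jA_i+[A_i,A_j]=0$, then $\cs(A)$ is negligible.}

\medskip
A gauge transformation $h\in GL_N(\K)$ changes $\cs(A)$ by a divergence. It suffices to check this for elementary and diagonal $h$. For these $\theta=dh\,h^{-1}$ obeys $d\theta=\theta^2=0$, and flatness gives $\tr(A+\theta)^3=\tr A^3+3\,d\tr(\theta A)$. Subtracting the trace part of $A$ preserves both flatness and $\cs(A)$, so we start with $\tr A_j=0$. By Eq.(\ref{adm}), $\tr A_j\in\cO$ in every other gauge.

Next we choose a good gauge. The operators $\nabla_j=\partial_j+A_j$ on $\K^N$ commute. For $w\neq0$ let $\nabla_j^dw=\sum_{i=1}^d\alpha_i\nabla_j^{d-i}w$ be the first linear relation among $w,\nabla_jw,\ldots$, and put $\rho_j(w)=\max_i|\alpha_i|^{1/i}$. If $|s|\geq\max(1,\rho_j(w))$, the module
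\[
L_j(w)=\bigoplus_{0\leq i<d}\cO\,s^{-i}\nabla_j^iw
\]
and all its scalar multiples are stable under $s^{-1}\nabla_j$, by Eq.(\ref{adm}).

Consider the vectors $w=\nabla_1^{n_1}\nabla_2^{n_2}\nabla_3^{n_3}e_i$, where $0\leq n_j<N$ and $e_i$ runs over the standard basis. Choose $s$ so that $|s|$ is the largest of $1$ and all $\rho_j(w)$ for the nonzero vectors in this finite set. Let $L$ be the $\cO$-span of the $s^{-n_1-n_2-n_3}w$. It is finitely generated over a valuation ring, hence free, and has rank $N$. For each $j$ it is a sum of multiples of modules $L_j(w)$, so it is stable under all three $s^{-1}\nabla_j$. In a basis of $L$ we thus have $A_j=sM_j$, where $M_j$ has entries in $\cO$.

If $|s|=1$, then $[A_2,A_3]=\partial_3A_2-\partial_2A_3$ has entries in $\fm$, and (A) follows.

Let $|s|>1$. After relabelling the directions, $\rho_1(w)=|s|$ for some $w$. We show that $M_1$ is not nilpotent modulo $\fm$. The space $W=\K L_1(w)$ contains two lattices stable under $s^{-1}\nabla_1$, namely $L_1(w)$ and $L\cap W$. The latter is a direct summand of $L$. On the former, $s^{-1}\nabla_1$ reduces to a companion matrix, which is not nilpotent because some $\alpha_is^{-i}$ is a unit. By the elementary divisor theorem the two lattices have bases related by a diagonal matrix $D$. The matrices of $s^{-1}\nabla_1$ in these bases have the form $T$ and $D^{-1}TD+s^{-1}D^{-1}\partial_1D$. The last term has entries in $\fm$, so the two reductions have the same characteristic polynomial. Hence $M_1$ is not nilpotent modulo $\fm$. Its trace lies in $\fm$, so it has at least two distinct eigenvalues modulo $\fm$.

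We now use induction on $N$, for all admissible fields at once; for $N=1$ one has $\cs(A)=0$. The ring $\bigcup_ns^n\cO$ is a valuation ring with maximal ideal $\bigcap_ns^{-n}\cO$, and the derivations preserve both. Its residue field is algebraically closed. So is the completion $\K'$ of that field in the topology defined by the powers of $s^{-1}$, which comes from a valuation of rank one. The original valuation and the derivations pass to $\K'$ and make it admissible. If the image of $\cs(A)$ is negligible in $\K'$, then $\cs(A)$ is negligible in $\K$: approximate the $\phi_j$ to within $s^{-1}\cO$. We may therefore assume that $\K=\K'$.

Split the characteristic polynomial of $M_1$ into two nonconstant factors that are coprime modulo $\fm$. Their kernels decompose $\cO^N$. In the corresponding gauge
\[
A_1=s\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},
\]
where $M_{12},M_{21}$ have entries in $s^{-1}\cO$, and $M_{11},M_{22}$ have disjoint spectra modulo $\fm$. The operator ${\cal S}X=M_{22}X-XM_{11}$ is then invertible over $\cO$. The gauge transformation $\left(\begin{smallmatrix}1&0\\X&1\end{smallmatrix}\right)$ removes the lower left block of $A_1$ provided
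\[
X={\cal S}^{-1}\big(XM_{12}X-M_{21}-s^{-1}\partial_1X\big).
\]
The right side maps matrices over $\cO$ to matrices over $s^{-1}\cO$ and contracts differences by the factor $|s|^{-1}$. By completeness there is a solution.

In the new gauge, let $Y$ be the lower left block of $A_2$ or $A_3$. Flatness gives $\partial_1Y+s\,{\cal S}'Y=0$, where ${\cal S}'\equiv{\cal S}$ modulo $\fm$. Taking the largest entries, $|s||Y|=|\partial_1Y|\leq|Y|$, so $Y=0$. All three $A_j$ are now block triangular. The diagonal blocks are flat, and $\cs(A)$ is the sum of their contributions. The induction hypothesis proves (A).

\medskip
It remains to place the entries of $A$ in an admissible field. We use the maximal term of a series, as in Wiman--Valiron theory \cite{Hay}. Fix $p>2$ and put $\delta=1/(p-1)<1$. Let ${\cal R}$ consist of the series $f=\sum f_ke^{2\pi ik\cdot\bx}$ that obey Eq.(\ref{decay}) for some $c,C$. It is a ring of entire functions, closed under differentiation. For $f\neq0$ and $\eta\in\R^3$ put
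\[
\tau_f(\eta)=\max_k\big(\log|f_k|-2\pi k\cdot\eta\big),
\]
and let $k_f(\eta)$ be a maximizing index. Comparison with one fixed nonzero term gives $k_f(\eta)=O(|\eta|^\delta)$. Along a line parallel to a coordinate axis, $\tau_f$ is convex and piecewise affine, with slopes in $2\pi\Z$. It therefore has $O(R^\delta)$ corners on the part of the line where $|\eta|\leq2R$.

For large $\eta$ let $\ell=\log^2|\eta|$, and define a torus and a tube around it,
\[
T_\eta=\{\im\bx=\eta\},\qquad D_\eta=\{|\im\bx-\eta|<\ell\}.
\]
A set has {\it density zero} if its volume inside the ball of radius $R$ is $o(R^3)$. The count of corners has two consequences.

First, outside a set of density zero,
\begin{equation}\label{mono}
f=f_ke^{2\pi ik\cdot\bx}\,(1+o(1))\quad\hbox{uniformly on }D_\eta,\qquad k=k_f(\eta).
\end{equation}
Indeed, discard those $\eta$ for which $\tau_f$ has a corner on one of the three segments $\eta+[-4\ell,4\ell]\,{\bf e}_j$. Inside the ball they have volume $O(R^{2+\delta}\log^2R)$. For the remaining $\eta$, the index $k$ is maximal on these segments. By convexity it is maximal on the octahedron they span, which contains the ball of radius $2\ell$ about $\eta$. On $D_\eta$ the term with index $k'$ is therefore at most $e^{-2\pi\ell|k'-k|}$ times the maximal term. Summing over $k'\neq k$ gives Eq.(\ref{mono}).

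Second, for nonzero $f,\tilde f\in{\cal R}$ and any $C$, the set of $\eta$ where
\begin{equation}\label{slab}
k_f(\eta)\neq k_{\tilde f}(\eta)\qquad\hbox{and}\qquad|\tau_f(\eta)-\tau_{\tilde f}(\eta)|\leq C\log|\eta|
\end{equation}
has density zero. Away from corners, $\tau_f-\tau_{\tilde f}$ has slope at least $2\pi$ in absolute value along some axis at such a point. Each line parallel to that axis carries $O(R^\delta)$ affine pieces, and each piece of nonzero slope contributes a length $O(\log R)$.

Fix an ultrafilter on $\R^3$ containing the complements of all sets of density zero. We say that a property holds for {\it most} $\eta$ if it holds on a set in this ultrafilter. Let ${\cal A}$ be the ring of families $(f_\eta)$, where $f_\eta$ is holomorphic on $D_\eta$ and periodic under $n\Z^3$ for some $n$ independent of $\eta$. Families that agree for most $\eta$ are identified. Since the tubes are connected, ${\cal A}$ has no zero divisors. By Eq.(\ref{mono}) it contains the fraction field $F$ of ${\cal R}$.

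Let $\K$ be the set of elements of ${\cal A}$ algebraic over $F$. It is a field, closed under the $\partial_j$. For an irreducible monic polynomial of degree $d$ over $F$, the coefficients are holomorphic and the discriminant has no zeros on $D_\eta$, for most $\eta$. The tube is convex, so the roots are $d$ holomorphic functions on it. They are permuted by $\Z^3$ and hence periodic under $d!\,\Z^3$. Thus the polynomial splits in $\K$, and $\K$ is algebraically closed.

Let $0\neq f\in\K$, with $\sum_{i=0}^d\alpha_if^i=0$ for some $\alpha_i\in{\cal R}$ not all zero. Being invertible, $f$ has no zeros on $D_\eta$ for most $\eta$. Hence
\begin{equation}\label{form}
f=c_\eta\,e^{2\pi ik\cdot\bx}\,e^{h},\qquad k=k(\eta)\in n^{-1}\Z^3,
\end{equation}
where $h$ is holomorphic, periodic under $n\Z^3$, and has mean zero.

We show that $h$ is small. On each torus $\im\bx={\rm const}$ in $D_\eta$, every nonzero $|\alpha_i|$ is constant up to a factor $1+o(1)$. At each point the largest term $\alpha_if^i$ is at most $d$ times some other term. So on this torus $\log|f|$ takes its values in a union of at most $d^2$ intervals of bounded length. The torus is connected, so the oscillation of $\log|f|$ on it is bounded independently of $\eta$. Since $h$ has mean zero on each torus, $\re h$ is uniformly bounded on $D_\eta$. The $\partial_jh$ are then bounded on the tube of radius $\ell/2$. Their Fourier coefficients on $T_\eta$ are $O(e^{-\pi\ell|k'|})$, for $0\neq k'\in n^{-1}\Z^3$. Consequently $h$ and $\partial_jh$ on $T_\eta$ are smaller than any power of $1/|\eta|$.

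Next we identify $k$. On $T_\eta$ each nonzero term $\alpha_if^i$ is a single exponential times $1+o(1)$. Divide the equation for $f$ by the largest of these exponentials and average over $T_\eta$. It follows that some other term has the same frequency and comparable size. Thus there are $i\neq j$, which may be taken the same for most $\eta$, such that
\begin{equation}\label{slope}
(j-i)\,k=k_{\alpha_i}-k_{\alpha_j},\qquad(j-i)\log|f|=\tau_{\alpha_i}-\tau_{\alpha_j}+O(1)\quad\hbox{on }T_\eta .
\end{equation}

Let $\cO$ consist of those $f\in\K$ for which there is a $C$ with $\sup_{T_\eta}|f|\leq|\eta|^C$ for most $\eta$. Since $|f|$ is nearly constant on $T_\eta$, this is a valuation ring. Its maximal ideal $\fm$ consists of the $f$ that satisfy this bound for every negative $C$. By Eqs.(\ref{form}) and (\ref{slope}), $\partial_jf/f=2\pi ik_j+\partial_jh$ lies in $\cO$. In particular $\partial_j\fm\subset\fm$. If $f$ is a unit, Eqs.(\ref{slab}) and (\ref{slope}) give $k=0$ for most $\eta$, so $\partial_jf\in\fm$. Hence $\K$ is admissible.

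By (A), $\cs(A)=\sum_j\partial_j\phi_j+r$ with $r\in\fm$. Average this identity over a common period cell of $T_\eta$. The divergence contributes zero, and the left side gives $\int_{T^3}\cs(A)$ by Cauchy's theorem. So this integral is at most $1/|\eta|$ in modulus for arbitrarily large $\eta$, and it vanishes.

For a flat $\mathfrak g_\C$-valued connection, the Chern--Simons number is a fixed multiple of this integral in the adjoint representation. If the holonomies lie in $G$, a periodic $G_\C$-valued gauge transformation makes the connection $\mathfrak g$-valued and changes that number by an integer. By Theorems 1.4.1 and 1.8.1 of \cite{BFM}, the Chern--Simons number of a flat $G$-connection on $T^3$ is an integer exactly when its holonomies lie in a maximal torus. This proves (II).

\bigskip
Finally we prove (III). It suffices to find an entire $SL_m(\C)$-valued solution of Eq.(\ref{twist}) bounded by $Ce^{C|\bx|^2}$. The connection in Eq.(\ref{general}) is then periodic and bounded by $C'e^{C'|\im\bx|^2}$. Shifting the Fourier integral by a small imaginary multiple of $k$ gives Eq.(\ref{decay}) with $p=2$.

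Choose a unit vector $e$ with $Pe=e$. The vectors $Q^{-r}e$, $0\leq r<m$, form an orthonormal basis. Following \cite{SS}, put
\[
\psi(x,y)=e^{2\pi i\kappa xy/m-\pi y^2}\,\Theta\Big(\frac{\kappa x}m+iy\Big),\qquad
\Theta(\xi)=\sum_{n\in\Z}e^{-\pi n^2+2\pi in\xi}\,Q^{-n}e .
\]
Then $\psi(x+1,y)=e^{2\pi i\kappa y/m}P\psi$ and $\psi(x,y+1)=Q\psi$. The $r$-th component of $\Theta$ is a Jacobi theta function that vanishes only where $\im\xi\equiv m/2-r$ modulo $m$. So $\Theta$ has no zeros. The function $e^{-\pi(\im\xi)^2}|\Theta(\xi)|$ is doubly periodic, and hence lies between two positive constants.

H\"ormander's theorem \cite{Hor} states that entire functions bounded by $Ce^{C|\xi|^2}$ generate the unit ideal in the ring of all such functions if the sum of their moduli is at least $ce^{-C|\xi|^2}$. It gives an entire row vector $\varphi(x,y)$ with $\varphi\psi=1$, such that the idempotent $\Pi_0=\psi\varphi$ is bounded by $C_0e^{C_0(|x|^2+|y|^2)}$. We average $\Pi_0$ with the entire partition of unity
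\[
\chi(x)=\sqrt\mu\int_{-1/2}^{1/2}e^{-\pi\mu(x+t)^2}dt,\qquad\sum_{n\in\Z}\chi(x+n)=1,
\]
and set
\[
\Pi(x,y)=\sum_{n,n'\in\Z}\chi(x+n)\chi(y+n')\,P^{-n}Q^{-n'}\,\Pi_0(x+n,y+n')\,Q^{n'}P^{n}.
\]
One has $|\chi(x)|\leq C_\mu\exp\big(-\frac{\pi\mu}2(\re x)^2+\pi\mu(\im x)^2\big)$. For $\pi\mu>2C_0$ the sum therefore converges to an entire function with a bound of the required form. It is an affine combination of idempotents with the same image $\C\psi(x,y)$, so it is an idempotent of rank one. Unit shifts of $x$ and $y$ conjugate it by $P$ and $Q$. Hence
\[
U=e^{2\pi iz/m}\big(1+(e^{-2\pi iz}-1)\Pi\big)
\]
has determinant one and obeys Eq.(\ref{twist}) with $\zeta=e^{2\pi i/m}$. This proves (III).

The exponent $2$ in (II) is thus sharp for complex connections. For $\mathfrak g$-valued connections with non-diagonalizable holonomies, (I) gives exponential decay and (II) excludes every $p>2$. We have not determined whether such a connection can have Gaussian decay.

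\end{document}
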